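# The Capacity of Adversarial Torn-paper Channels with Worst-case Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adversarial torn-paper channel when errors affect a constant fraction of the stored symbols. An adversary corrupts a string of length $n$ subject to a local constraint, tears it according to any pattern from a prescribed family, and returns the surviving fragments out of order. We determine the optimal rate for every such family: a fragment of length $\ell$ is worth $\max\{C_0\ell-\log n,0\}$ information symbols, where $C_0$ is the zero-error capacity of the noise alone. This holds for all memoryless noise, for sliding-window substitutions of any density, and for sliding-window insertions, deletions and substitutions up to a constant density. The converse rests on a theorem about perfect matchings between vertex sets of an arbitrary graph. When fragment lengths are bounded from below, the capacity is achieved in polynomial time. For substitutions subject only to a total budget, we extend the linear programming bound to torn-paper codes.

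## I. Introduction

DNA molecules break during storage, and their fragments are read out of order and with errors. The *torn-paper channel* of Shomorony and Vahid [2] models the breaks, and the *noisy shuffling channel* of Shomorony and Heckel [3] models noisy fragments of equal length. A basic question about both is how the cost of noise combines with the cost of losing the order. For random tearing and a binary symmetric channel of capacity $C$, Ravi, Vahid and Shomorony [4] conjectured that a fragment of length $\ell$ is worth $(C\ell-\log n)^+$ bits. Liu and Raviv [5] recently proved this.

The worst-case problem was introduced by Bar-Lev, Marcovich, Yaakobi and Yehezkeally [1]. They showed that noiseless fragments of length at least $a\log n$ give capacity $1-1/a$. Their error-correcting codes spend $\Theta(\log n)$ symbols on each substitution. They left open the treatment of edit errors, of several impairments at once, and of an adversary restricted only in its average fragment length.

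Later work on *break-resilient codes* bounds the number of breaks [6], [7], and also allows lost fragments [8] or $o(n/(\log n\log\log n))$ edits [9]. These results concern the order of the redundancy. To our knowledge, no worst-case counterpart of the capacity formula of [5] was known.

We prove such a formula. Let $\mathcal P$ be any family of tearing patterns, each pattern being the set of intervals that reach the decoder. For the noises listed in the abstract, the largest zero-error code has size $A(\mathcal P)$ with
$$
\log A(\mathcal P)=\min_{P\in\mathcal P}\sum_{I\in P}\bigl(C_0|I|-\log n\bigr)^+ + o(n). \tag{1}
$$
In particular, the capacity is $(C_0-1/a)^+$ both in the model of [1] and for the average-restricted adversary.

The main difficulty is the converse. Counting channel outputs suffices without noise, but sphere packing does not in general give zero-error capacities [11], [12]. As no formula for $C_0$ is known, a torn-paper code must instead be converted into a larger ordinary code. The natural attempt lists the fragments of each codeword in every order. It fails when fragments of the same codeword are confusable with each other. We show that the fragments responsible for this failure carry only $o(n)$ information symbols, whatever the confusability graph is.

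The closest combinatorial result is due to Terpai [13]. For a fixed graph, he showed that the largest family of pairwise non-confusable multisets of size $M$ grows polynomially in $M$, with exponent one less than the independence number. Here the graph has more than $M$ vertices, so bounds uniform in the graph are needed. Distinguishing codewords by whether their fragments contain a large error-correcting code is an idea from [3] and [10]. Our proof also borrows the use of small fingerprints from Kleitman and Winston [14], and the extraction of expanding subgraphs from Komlós and Szemerédi [15].

Section II defines the model and states the main results. Section III proves the converse, and Section IV gives the constructions. Section V treats the individual error types, including substitutions without a local constraint. Section VI lists what remains open.

## II. Definitions and Preliminaries

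Fix an alphabet $\Sigma$ of size $q\ge2$. Logarithms are in base $q$ unless indicated. We write $[n]=\{0,\dots,n-1\}$ and $x^+=\max\{x,0\}$, and denote concatenation by $\circ$.

A *letter* is a pair $(a,v)$, meaning that the symbol $a\in\Sigma$ is read as the string $v$ over some finite output alphabet. The *input* and *output* of a string of letters are the concatenations of its first and second components.

**Definition 1.** A *local noise* consists of a set of strings of letters, called *transcripts*, a designated *clean* letter for each input symbol, and an integer $W\ge0$, such that:

- (N1) strings of clean letters are transcripts, and so are substrings of transcripts;
- (N2) two transcripts joined by at least $W$ clean letters form a transcript.

Strings $u,u'$ are *confusable*, written $u\sim u'$, if they are the inputs of two transcripts with the same output.

**Example 2.** The following noises are local.

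1. *Memoryless noise.* Each symbol $a$ may be read as any symbol in a nonempty set $B(a)$, with no further restriction. Here $W=0$. This is Shannon's zero-error model [11].
2. *$(W,e)$-substitution noise* [16]. At most $e$ of any $W$ consecutive symbols are changed.
3. *$(W,e)$-edit noise.* At most $e$ of any $W$ consecutive symbols are *hit*. A hit symbol is replaced by any string over $\Sigma$ of length $0$, $1$ or $2$. This covers deletions, substitutions and insertions.

In the last two cases, a string shorter than $W$ suffers at most $e$ errors.

Let $G_\ell$ be the confusability graph on $\Sigma^\ell$, and let $A_0(\ell)$ be its independence number. The *zero-error capacity* of the noise is
$$
C_0=\limsup_{\ell\to\infty}\frac{\log A_0(\ell)}{\ell}.
$$
We write $\Theta(G_\ell)$ for the Shannon capacity of $G_\ell$. It is the least number such that, for every $K$, any set of $K$-tuples over $\Sigma^\ell$ in which every two tuples are non-confusable in some coordinate has size at most $\Theta(G_\ell)^K$.

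**Definition 3.** A *pattern* is a set $P$ of disjoint nonempty intervals of $[n]$. Positions outside these intervals are lost. Given $x\in\Sigma^n$ and a nonempty family $\mathcal P$ of patterns, the adversary chooses a transcript with input $x$ and a pattern $P\in\mathcal P$. The decoder receives the multiset of outputs of the intervals of $P$.

A *$\mathcal P$-torn-paper code* is a subset of $\Sigma^n$ in which no two codewords can produce the same multiset. Its largest possible size is denoted by $A(\mathcal P)$.

As in [1], errors precede tearing. Our constructions also work when each fragment has its own error budget, so the capacity is the same in that model. For $R\ge0$, put
$$
\Phi_R(P)=\sum_{I\in P}(R|I|-\log n)^+ ,
$$
and note that $|\Phi_R(P)-\Phi_{R'}(P)|\le|R-R'|n$.

Let $\mathcal D\subseteq\Sigma^\lambda$ be a set of *blocks*. A *$\mathcal D$-fragment* is a substring of a concatenation of blocks, considered together with its block boundaries. Its *core* is its sequence of complete blocks, with the first and last removed. We call $\mathcal D$ *self-synchronizing* if, whenever two $\mathcal D$-fragments $u,u'$ are confusable, the core of $u$ is a run of consecutive complete blocks of $u'$.

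**Definition 4.** A local noise is *synchronizable* if:

- (S1) $\liminf_\ell \frac1\ell\log\Theta(G_\ell)\le C_0$;
- (S2) for every $0<R<C_0$ there are self-synchronizing sets $\mathcal D\subseteq\Sigma^\lambda$ with $|\mathcal D|\ge q^{R\lambda}$ and $\lambda$ arbitrarily large.

Informally, revealing block boundaries does not raise the capacity, and hiding them does not lower it. Neither condition involves shuffling. Our main results are the next two theorems.

**Theorem 5.** *For every synchronizable noise,*
$$
\log A(\mathcal P)=\min_{P\in\mathcal P}\Phi_{C_0}(P)+o(n),
$$
*uniformly over all families $\mathcal P$.*

**Theorem 6.** *Every memoryless noise and every $(W,e)$-substitution noise is synchronizable. So is $(W,e)$-edit noise for $e\le W/1000$.*

The *capacity* of a sequence of families is $\lim\frac1n\log A(\mathcal P)$.

**Corollary 7.** *Fix a synchronizable noise, $a>0$ and $0\le\sigma<1$. Allow fragments of total length at most $\sigma n$ to be lost.*

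1. *If all fragments except possibly the last have length at least $L_{\min}=\lceil a\log n\rceil$, and all have length at most some $L_{\max}\ge L_{\min}$, the capacity is $(1-\sigma)(C_0-1/a)^+$.*
2. *If the only restriction is that there are at most $n/(a\log n)$ breaks, the capacity is $((1-\sigma)C_0-1/a)^+$.*

*Proof.* In the first case every interval except possibly the last contributes at least $|I|(C_0-1/a)^+$. In the second, $\Phi_{C_0}(P)\ge C_0(1-\sigma)n-|P|\log n$ and $\Phi_{C_0}(P)\ge0$. Both bounds are attained up to $o(n)$ by losing a suffix and cutting the rest into as many nearly equal parts as is permitted. ∎

**Example 8.** For memoryless noise with confusability graph $G$, we have $C_0=\log\Theta(G)$. The shuffling channel with $M$ strands of length $a\log M$ therefore has zero-error capacity $(\log\Theta(G)-1/a)^+$. If $\Sigma=\mathbb Z_5$ and any symbol may be increased by one, then $\Theta(G)=\sqrt5$ by [12], and the capacity is $(1/2-1/a)^+$.

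## III. An Upper Bound on Torn-paper Codes

### A. Matchings between sets with small independence number

Let $H$ be a graph on $N\ge8$ vertices, each regarded as adjacent to itself. For a vertex set $F$, let $\Gamma(F)$ be the set of vertices adjacent to some member of $F$. Let $\alpha(F)$ be the largest number of pairwise non-adjacent members of $F$. Two vertex sets are *matched* if some bijection between them sends every vertex to an adjacent one.

**Theorem 9.** *For every $k\ge1$, the vertex sets $S$ with $\alpha(S)\le k$ can be colored with $2^{O(k\log_2^6N)}$ colors so that any two sets of the same color are matched. The implied constant is absolute.*

We will cut $S$ into well-connected parts, and describe each part by its size and a small sample. Put
$$
\Lambda=\log_2N,\qquad \eta=\frac1{16\Lambda},\qquad d_0=\frac{24\Lambda}{\eta^2}.
$$
For $d\ge d_0$, call a nonempty set $X$ a *$d$-cluster* if every nonempty $T\subseteq X$ with $|T|\le\lceil|X|/2\rceil$ has a subset $F$ satisfying
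$$
|\Gamma(F)\cap X|\ge d|F|\quad\text{and}\quad(1-\eta)|\Gamma(F)\cap X|\ge|T|. \tag{2}
$$

**Lemma 10.** *Each $d$-cluster $X$ can be assigned a nonempty sample $E\subseteq X$ with $|E|\le2d_0|X|/d$, so that $d$-clusters with equal sizes and equal samples are matched.*

*Proof.* Include each vertex of $X$ in $E$ independently with probability $p=d_0/d$. For a nonempty vertex set $F$ of $H$, the Chernoff bound shows that
$$
\Bigl|\tfrac1p|\Gamma(F)\cap E|-|\Gamma(F)\cap X|\Bigr|\le\frac\eta2\max\{|\Gamma(F)\cap X|,\ d|F|\} \tag{3}
$$
fails with probability at most $2\exp(-\eta^2d_0|F|/12)\le2N^{-2|F|}$. These probabilities sum to at most $2/(N-1)<1/2$. By Markov's inequality, $|E|\le2p|X|$ with probability at least $1/2$. Fix an $E$ of this size that satisfies (3) for all $F$. Applying (3) to a set $F$ from (2) shows that $E\ne\emptyset$.

Suppose $X,X'$ have equal sizes and equal samples but are not matched. By Hall's theorem there are nonempty sets $T\subseteq X$ and $T'\subseteq X'$, with no adjacency between them, such that $|T|+|T'|=|X|+1$. By symmetry, assume $|T|\le\lceil|X|/2\rceil$. Take $F\subseteq T$ as in (2), and put $g=|\Gamma(F)\cap X|$ and $g'=|\Gamma(F)\cap X'|$. Then
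$$
g'\le|X'|-|T'|<|T|\le(1-\eta)g .
$$
On the other hand, both $g'$ and $d|F|$ are at most $g$. So (3), applied to $X$ and to $X'$, gives $g-g'\le\eta g$, a contradiction. ∎

**Lemma 11.** *If $S$ contains no $d$-cluster, then $|S|\le128\,d\Lambda\,\alpha(S)$.*

*Proof.* Let $\operatorname{adj}(B)$ count the ordered pairs of adjacent vertices in $B$, including the pairs $(v,v)$. Put $D=2d/\eta=32d\Lambda$ and $\beta(x)=\frac12-4\eta\log_2x$. Then $\frac14\le\beta(x)\le\frac12$ for $1\le x\le N$. We prove by induction that every nonempty $X\subseteq S$ has a subset $B(X)$ with
$$
|B(X)|-\operatorname{adj}(B(X))/D\ge\beta(|X|)\,|X|. \tag{4}
$$
Set $B(\emptyset)=\emptyset$. For $|X|=1$, take $B(X)=X$.

Let $|X|\ge2$. As $X$ is not a cluster, there is a nonempty $T\subseteq X$ with $|T|\le\lceil|X|/2\rceil\le2|X|/3$ that has no subset satisfying (2). Choose a maximal, possibly empty, $F\subseteq T$ with $|\Gamma(F)\cap X|\ge d|F|$, and put $U=\Gamma(F)\cap X$. The failure of (2) gives $|U|\le(1+2\eta)|T|$. By maximality, every vertex of $T$ has fewer than $d$ neighbors in $X\setminus U$.

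Partition $X$ into
$$
T_0=T\setminus U,\quad T_1=T\cap U,\quad Z=U\setminus T,\quad Y=X\setminus(T\cup U).
$$
Then $|Z|\le|T_0|+2\eta|T|$. Define $B(X)=T_0\cup B(T_1)\cup B(Y)$.

An adjacent pair in $B(X)$ that lies neither within $B(T_1)$ nor within $B(Y)$ has one end in $T$ and the other in $X\setminus U$. There are at most $2d|T|$ such ordered pairs. Write $\beta=\beta(|X|)$. Since $|T_1|\le 2|X|/3$ and $\log_2(3/2)>1/2$, the left side of (4) is at least
$$
|T_0|+(\beta+2\eta)|T_1|+\beta|Y|-\eta|T|.
$$
Since $2\beta+2\eta\le1$, we also have
$$
|T_0|\ge(\beta+2\eta)|T_0|+\beta(|Z|-2\eta|T|)\ge(\beta+2\eta)|T_0|+\beta|Z|-\eta|T|.
$$
Substituting this bound proves (4).

For $B=B(S)$, inequality (4) gives $|B|\ge|S|/4$ and $\operatorname{adj}(B)\le D|B|$. By Turán's theorem, $\alpha(S)\ge|B|^2/\operatorname{adj}(B)\ge|S|/(4D)$. ∎

*Proof of Theorem 9.* For $i=\lceil\Lambda\rceil,\dots,1,0$ in turn, put $d=2^id_0$ and remove $d$-clusters from $S$ until none remains. At the start of each round at most $256d\Lambda k$ vertices remain. This is trivial for the first round and follows from Lemma 11 for the others. Hence the samples of the clusters removed in one round have total size at most $512d_0\Lambda k=O(k\Lambda^4)$. After the last round, $O(k\Lambda^4)$ vertices remain.

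The color of $S$ lists these remaining vertices, and the round, size and sample of each cluster. Samples are nonempty, so this takes $O(k\Lambda^5)$ numbers of $O(\Lambda)$ bits each. By Lemma 10, two sets of the same color are matched cluster by cluster. ∎

From now on, $k=\lceil n/\log^{15}n\rceil$. Thus $\log k!=k(\log n-O(\log\log n))$.

**Corollary 12.** *Let $j\le\log^2n$, and let $\approx$ be a reflexive symmetric relation on $\Sigma^j$. Every multiset of at most $n$ strings from $\Sigma^j$ can be split into groups and a residue, and given one of $q^{O(n/\log^3n)}$ labels, so that:*

1. *every group consists of $k$ pairwise unrelated strings;*
2. *two multisets with the same label have equally many groups, and there is a bijection between their residues that pairs related strings.*

*Proof.* Remove groups for as long as possible. Number the copies of each string in the residue, so that it becomes a vertex set of the graph on $\Sigma^j\times[n]$ in which adjacency is given by $\approx$ on the first coordinate. This set has independence number below $k$, and $\log N=O(\log^2n)$. The label consists of its color from Theorem 9 and the number of groups. ∎

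### B. From unordered to ordered codes

The next theorem holds even if the pattern is known in advance.

**Theorem 13.** *Fix a local noise and $\ell\ge1$, and put $R=(W+\log\Theta(G_\ell))/(W+\ell)$. For every pattern $P$,*
$$
\log A(\{P\})\le\Phi_R(P)+O\Bigl(\frac{n\log\log n}{\log n}\Bigr).
$$

*Proof.* Parse any string from the left into frames, each made of a *guard* of length $W$ followed by a *body* of length $\ell$. This leaves a remainder shorter than $W+\ell$. Write $u\approx u'$ if the two strings have the same length, guards and remainder, and their corresponding bodies are confusable. We use two facts.

(a) If the $P$-fragments of $x$ and $y$ can be paired so that paired fragments are related, then $x$ and $y$ have a common channel output. Indeed, use transcripts with equal outputs on corresponding bodies, and clean letters everywhere else. This is allowed by (N1) and (N2).

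(b) Consider a set of $r$-tuples of strings of prescribed lengths $\ell_1,\dots,\ell_r$, in which any two tuples are unrelated in some coordinate. Its size is at most $q^{R\sum\ell_i+(W+\ell)r}$. To see this, fix the guards and remainders, and apply the definition of $\Theta(G_\ell)$ to the bodies.

Let $\mathcal C$ be a $\{P\}$-torn-paper code. Call a fragment *short* if its length is at most $\frac12\log n$, *long* if its length exceeds $\log^2n$, and *medium* otherwise. For each codeword, record its multiset of short fragments, for which there are at most $(n+1)^{2\sqrt n}$ possibilities. For each medium length $j$, also record the label that Corollary 12 assigns to its fragments of length $j$. Some subcode $\mathcal C'$ with
$$
\log|\mathcal C'|\ge\log|\mathcal C|-O(n/\log n)
$$
has a constant record. Let $g_j$ be its number of groups of length $j$.

From each $x\in\mathcal C'$, form tuples that list the long fragments in their original order, followed by the groups in a fixed order of nondecreasing length. The strings within each group are listed in any of the $k!$ orders.

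Two different tuples from the same codeword are unrelated in some coordinate, because that coordinate holds different members of one group. Tuples from different codewords are also unrelated in some coordinate. Otherwise, adding the matched residues and the identical short fragments would give a common output by (a).

Each tuple has at most $2n/\log n$ coordinates. By (b),
$$
\log|\mathcal C'|+\sum_jg_j\log k!\le R\sum_{I\text{ long}}|I|+R\sum_jg_jkj+O(n/\log n).
$$
It follows that
$$
\log|\mathcal C|\le R\sum_{I\text{ long}}|I|+\sum_jg_jk\,(Rj-\log n)+O\Bigl(\frac{n\log\log n}{\log n}\Bigr).
$$
There are at most $n/\log^2n$ long intervals, and $g_jk$ is at most the number of intervals of length $j$. So the first two terms total at most $\Phi_R(P)+n/\log n$. ∎

Under (S1), $\ell$ can be chosen so that $R\le C_0+\varepsilon$. Since $A(\mathcal P)\le A(\{P\})$ for every $P\in\mathcal P$, this proves the upper bound in Theorem 5.

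## IV. Constructions of Torn-paper Codes

The lower bound is trivial if $C_0=0$. Otherwise, fix $0<R<C_0$ and a set $\mathcal D\subseteq\Sigma^\lambda$ as in (S2). Put $Q=|\mathcal D|$ and $n'=\lfloor n/\lambda\rfloor$. We identify an element of $\mathcal D^{n'}$ with its concatenation, padded to length $n$ by a prefix of a fixed block.

### A. Greedy construction

**Construction A.** Scan $\mathcal D^{n'}$ in any order. Keep a word if it has no channel output in common with a word kept earlier.

**Theorem 14.** *Construction A has at least $q^{\min_{P\in\mathcal P}\Phi_R(P)-o(n)}$ codewords.*

*Proof.* Fix $x$, and suppose that $x$ under a pattern $P\in\mathcal P$ has the same output as $y$ under some pattern. Call $I\in P$ *useful* if $R|I|>\log n$. There are at most $n/\log n$ useful intervals. The core of a useful interval has $r_I\ge|I|/\lambda-4$ blocks. By (N1) and self-synchronization, these cores occur in $y$ as disjoint runs of blocks.

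The locations of the cores in $x$ are determined by two subsets of $[n']$ of size at most $n/\log n$, so they can be chosen in $q^{o(n)}$ ways. Given them, $y$ is determined by the locations of the cores in $y$ and by its other blocks. The number of choices for these is at most
$$
Q^{n'}\prod_{I\text{ useful}}nQ^{-r_I}\le Q^{n'}q^{-\Phi_R(P)+4\lambda n/\log n}.
$$
Each kept word therefore excludes at most a fraction $q^{-\min_P\Phi_R(P)+o(n)}$ of all words. ∎

Letting $R\to C_0$ completes the proof of Theorem 5.

### B. Pilot-based construction

For the model of Corollary 7(1), we combine $\mathcal D$ with a de Bruijn pilot, as in [2]. Assume $R>1/a$, and fix a small $\varepsilon>0$. By [17], over some alphabet of constant size $c$ there are codes of rate at least $1-\sigma-2\varepsilon$ that correct a fraction $\sigma+\varepsilon$ of erasures, with polynomial-time encoding and decoding. Interleaving gives such codes over any alphabet whose size is a power of $c$.

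**Construction B.** Put $Q_1=\lceil q^{(1/a+\varepsilon)\lambda}\rceil$, and let $Q_2$ be the largest power of $c$ with $Q_1Q_2\le Q$. Take $\lambda$ so large that $Q_2\ge q^{(R-1/a-2\varepsilon)\lambda}$, and identify $[Q_1]\times[Q_2]$ with a subset of $\mathcal D$.

Put $s=\lfloor L_{\min}/\lambda\rfloor-6$. For large $n$ we have $Q_1^s\ge n$, so a de Bruijn sequence provides a pilot $p\in[Q_1]^{n'}$ whose $s$-substrings are all distinct. Encode the message into $y\in[Q_2]^{n'}$ with the erasure code, and output the blocks $(p_i,y_i)$ in order.

**Theorem 15.** *For the noises of Theorem 6, Construction B approaches the capacity in Corollary 7(1), with polynomial-time encoding and decoding.*

*Proof.* Let $v$ be the output of a fragment $u$. The decoder finds any $\mathcal D$-fragment $u'$ that can produce $v$. This is a path search in a fixed finite automaton, whose state stores the current block, the position within it, and the recent errors.

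By self-synchronization, $u'$ has at least $|u|/\lambda-4$ complete blocks. By the same property with the roles exchanged, the core of $u'$ is a run of at least $|u|/\lambda-6$ true blocks of $u$. For every fragment except possibly the last, this run has at least $s$ blocks, and the pilot locates it. Shorter runs are discarded.

The decoder thus obtains all but $\sigma n'+O(n/\log n)$ symbols of $y$, and corrects the erasures. The rate is at least $(1-\sigma-2\varepsilon)(R-1/a-2\varepsilon)-o(1)$. ∎

## V. Error-Correcting Torn-paper Codes

The first two parts of this section prove Theorem 6.

### A. Memoryless and substitution noise

These noises preserve lengths, so substrings at equal locations of confusable strings are confusable. Concatenating tuples therefore gives $\Theta(G_\ell)\le q^{C_0\ell}$, which implies (S1).

For (S2), assume $C_0>0$. There are then symbols $0,1$ and an integer $b$ such that two words of $\{0,1\}^b$ that differ everywhere are non-confusable. For memoryless noise, take two non-confusable symbols and $b=1$. For substitution noise, take $b=W$. Here $2e<W$, since otherwise any two words could be confused by changing the even positions of one and the odd positions of the other.

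Fix $\varepsilon>0$ and a set $\mathcal D_0\subseteq\Sigma^\ell$, with $\ell\ge b$, of at least $q^{(C_0-\varepsilon)\ell}$ pairwise non-confusable words. Divide $\mathbb Z_\lambda$, where $\lambda=K\ell$, into $K$ slots of length $\ell$. Independently, *reserve* each slot with probability $\varepsilon$ and fill it with a uniformly random word over $\{0,1\}$.

Fix a nonzero shift $s\in\mathbb Z_\lambda$. For each slot, consider the event that its first $b$ positions and their translates by $s$ all lie in reserved slots, and hold words that differ everywhere. For $\lambda>2b$, the pairs $\{i,i+s\}$ involved form a forest, so this event has probability at least $\varepsilon^32^{-b}$. Each event involves at most three slots, and each slot is involved in at most three events. Hence at least $K/7$ of the events are mutually independent.

The probability that some shift has no such event is at most $\lambda(1-\varepsilon^32^{-b})^{K/7}$, which tends to zero as $K$ grows. Fix an outcome in which every shift has one and at most $2\varepsilon K$ slots are reserved. Let $\mathcal D$ consist of all ways to fill the other slots with words of $\mathcal D_0$.

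Suppose $u\sim u'$ and $u$ has at least three complete blocks. Their block boundaries must coincide, since a nonzero shift would produce two non-confusable $b$-substrings at the same location. Their complete blocks then agree slot by slot. So $\mathcal D$ is self-synchronizing, and its rate is at least $(1-2\varepsilon)(C_0-\varepsilon)$. This proves (S2).

### B. Edit noise

Let $\rho=e/W\le1/1000$. Edits allow two strings to drift against each other, and a marker placed next to a codeword of an optimal code could create new confusions. We prevent this by trimming the code until its words begin and end with strings that force exact alignment. These strings resemble the synchronization strings of Haeupler and Shahrasbi [18].

For this noise, a transcript remains valid when hits are undone or clean letters are appended at either end. We use this freely.

A *near copy* of an interval $J$ of a string is an increasing, symbol-preserving bijection $\varphi$ from part of $J$ onto part of an interval $J'$, which omits at most $|J|/100$ positions of each. The interval $J'$ may lie in the same string or in another. Near copies have the following properties, where $h$ is the binary entropy function.

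- (P1) $|J'|\le1.01|J|$, and any two *displacements* $\varphi(i)-i$ differ by at most $|J|/100$.
- (P2) Given $J$ and the first position of $J'$, there are at most $2^{2.01h(0.01)|J|}\le2^{|J|/6}$ possible maps $\varphi$.

We also use one fact about increasing partial maps in general.

- (P3) An increasing partial map without fixed points is a union of disjoint paths. If its domain consists of $r$ positions of a uniformly random substring, and the symbols outside that substring are fixed, it preserves symbols with probability $q^{-r}$.

Given two transcripts with the same output, *link* two of their positions if both are clean and they produce the same output position.

**Lemma 16.** *If $|J|\ge W$, the links from $J$ form a near copy of $J$. Consequently, $C_0>0.8$.*

*Proof.* An interval of length $r$ has at most $\rho r+e$ hits, and $e\le\rho|J|$. Let $J'$ be the shortest interval of the other transcript that produces all of the output of $J$. That output has length at most $2|J|$, so $|J'|\le2|J|+\rho|J'|+e$, and hence $|J'|\le3|J|$. Thus $J$ has at most $2\rho|J|$ hits, and $J'$ has at most $4\rho|J|$. An unlinked position is either a hit or has its output produced by a hit on the other side. So each interval has at most $10\rho|J|$ unlinked positions.

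By (P2), a word of length $\ell\ge W$ is confusable with at most $\ell\,2^{\ell/6}q^{\ell/100}$ words of that length. Greedy selection gives $C_0\ge1-\frac16-\frac1{100}$. ∎

Let $m\ge W$ be large. Call $y\in\Sigma^m$ *rigid* if every increasing, symbol-preserving map from at least $0.95m$ positions of $y$ into $y$ has a fixed point. By (P3), the number of non-rigid words is at most
$$
2^{2h(0.05)m}q^{0.05m}\le q^{2m/3}. \tag{5}
$$

Call $z\in\Sigma^m$ a *marker for* $(w,\tilde w)$ if every near copy of the middle part $z$ within $w\circ z\circ\tilde w$ has a fixed point. Markers exist whenever $|w|,|\tilde w|\le m^2$. Indeed, by (P2) and (P3), a random $z$ fails with probability at most $3m^22^{m/6}q^{-0.99m}<1$.

**Lemma 17.** *Let $w,w'$ have the same length, a multiple of $m$. Suppose they share a rigid $m$-prefix and a rigid $m$-suffix. Consider two transcripts with equal outputs whose inputs contain $z\circ w\circ\tilde z$ and $w'$, respectively, where $|z|=|\tilde z|=m$. Number the positions so that $w$ and $w'$ start at the same place. If $z$ and $\tilde z$ each have a link of displacement zero, then $w\sim w'$.*

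*Proof.* If $|w|=m$, then $w=w'$. Otherwise, let $y$ be the common prefix. By Lemma 16 and (P1), applied to $z\circ y$, all links from $y$ have displacement at most $0.02m$ in absolute value. At most $0.01m$ positions of $y$ are unlinked. So at least $0.95m$ positions of $y$ are linked into the $m$-prefix of $w'$. By rigidity, one of these links has displacement zero.

The suffix has such a link for the same reason. Between these two links, the transcripts have equal outputs. Outside them, $w$ and $w'$ agree, and we may use clean letters. ∎

Put $\ell=m^2$. To *trim* a word of $\Sigma^\ell$, divide it into $m$ chunks of length $m$, and strip non-rigid chunks from both ends for as long as possible. We call what remains its *trunk*. A trunk is either empty or begins and ends with rigid chunks.

*Proof of (S1).* Let $\mathcal I$ be a set of $K$-tuples over $\Sigma^\ell$, any two of which are non-confusable in some coordinate. Trim every coordinate. We pass to a subset of $\mathcal I$ in three steps, each time keeping the most common value of some data.

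1. Fix the numbers of chunks stripped from each end of each coordinate. This loses a factor of at most $(m+1)^{2K}$. Let $s$ be the total stripped length.
2. Fix the stripped chunks and the two end chunks of every trunk. By (5), this loses a factor of at most $q^{2s/3+2mK}$.
3. List the nonempty trunks $w_1,\dots,w_r$ in a fixed order of nondecreasing length. Choose a marker $z_j$ for each pair $(w_j,w_{j+1})$, and fix these markers. This loses a factor of at most $q^{mK}$.

We claim that the words $w_1\circ z_1\circ w_2\circ\cdots\circ w_r$ of distinct remaining tuples are non-confusable. Suppose two of them, with trunks $w_j$ and $w'_j$, are confusable. Add identical clean words $z_0$ and $z_r$ of length $m$ at their two ends. These have links of displacement zero.

Assume that $z_{j-1}$ has such a link, where $j<r$. The interval $z_{j-1}\circ w_j\circ z_j$ has length at most $3|w_j|$. By (P1), the near copy of $z_j$ therefore lies within distance $0.04|w_j|$ of the location of $z_j$. As the lengths are nondecreasing, it lies inside $w'_j\circ z_j\circ w'_{j+1}$. Since $z_j$ is a marker for $(w'_j,w'_{j+1})$, it has a link of displacement zero.

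By induction and Lemma 17, $w_j\sim w'_j$ for all $j$. Restoring the common stripped chunks shows that the two tuples are confusable in every coordinate. This proves the claim.

The words above have length at most $K(\ell+m)-s$. For every $\varepsilon>0$ there is a constant $c_\varepsilon$ with $\log A_0(i)\le(C_0+\varepsilon)i+c_\varepsilon$ for all $i$. Hence, for large $m$,
$$
\log|\mathcal I|\le\tfrac23s+4mK+(C_0+\varepsilon)\bigl(K(\ell+m)-s\bigr)+c_\varepsilon .
$$
The coefficient of $s$ is negative by Lemma 16. Letting $K\to\infty$ and then $\varepsilon\to0$ gives $\log\Theta(G_\ell)\le C_0\ell+5m$. ∎

*Proof of (S2).* For a sequence of values $m\to\infty$, we have $\log A_0(\ell)=(C_0-o(1))\ell$ with $\ell=m^2$. Indeed, any code can be shortened to a square length by fixing and deleting a suffix of length at most $2m$.

Apply steps 1 and 2 to such a code, with $K=1$. For each trunk $w$, choose a marker for $(w,w)$, and keep the trunks with the most common marker $z$. This leaves a set $\mathcal D_0$ of pairwise non-confusable words of length $\ell-s$, with
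$$
C_0\ell-\tfrac23s-o(\ell)\le\log|\mathcal D_0|\le C_0(\ell-s)+o(\ell).
$$
As $C_0>0.8$, we get $s=o(\ell)$. So $\mathcal D=\{z\circ w:w\in\mathcal D_0\}$ has rate $C_0-o(1)$. Let $\lambda$ be its block length.

The word $z$ is a marker for every pair $(w,\tilde w)$ from $\mathcal D_0$. To see this, note that a near copy of $z$ lies within $w\circ z$, or within $z\circ\tilde w$, or within $z$ and its two neighboring chunks. Those chunks are common to all trunks.

Let $u\sim u'$ be $\mathcal D$-fragments. By Lemma 16, every complete marker of $u$ has a position linked to the same position of some marker in the concatenation containing $u'$. For two consecutive markers of $u$, the displacements of these links are congruent modulo $\lambda$. By (P1) they differ by at most $0.02\lambda$, so they are equal. Lemma 17 now shows that the trunks between these links are confusable, and hence equal. It follows that the core of $u$ is a run of complete blocks of $u'$. ∎

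This completes the proof of Theorem 6.

### C. Substitutions without a window constraint

We finally consider the error model of [1], in which $t$ substitutions may be placed anywhere. For $t$ linear in $n$, the optimal rate is unknown even without tearing. We show that the Gilbert–Varshamov bound and the first linear programming bound [19] both carry over, each reduced by $1/a$. Let $H_q$ be the $q$-ary entropy function, and put
$$
\gamma(x)=\frac{q-1-(q-2)x-2\sqrt{(q-1)x(1-x)}}{q},\qquad R_{\rm LP}(x)=H_q(\gamma(x)).
$$

**Theorem 18.** *Let $L_{\min}=\lceil a\log n\rceil\le L_{\max}$ and $0<2\delta<1-1/q$. The optimal rate $R_n$ of $(L_{\min},L_{\max})$-torn-paper codes correcting $t=\lfloor\delta n\rfloor$ substitutions satisfies*
$$
\bigl(1-H_q(2\delta)-\tfrac1a\bigr)^+-o(1)\le R_n\le\bigl(R_{\rm LP}(2\delta)-\tfrac1a\bigr)^++o(1).
$$

*Proof.* Write $L=L_{\min}$. A word that shares an output with $x$ is within Hamming distance $2t$ of a rearrangement of at most $n/L+1$ pieces of $x$. There are at most $q^{n/a+o(n)}$ such rearrangements. Greedy selection gives the lower bound.

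For the upper bound, put $\Delta=\lfloor2\delta L\rfloor-1$, and let $d$ denote Hamming distance. We first construct a nonnegative matrix $\kappa$, indexed by $\Sigma^L$ and with unit diagonal, such that
$$
(\Delta-1-d)\kappa\succeq0,\qquad \kappa\succeq\mu\mathbf 1,\qquad \mu\ge q^{-L(R_{\rm LP}(2\delta)+o(1))}. \tag{6}
$$
Here products are entrywise, and $\mathbf 1$ is the all-one matrix.

We use the following standard facts about the Krawtchouk polynomials $K_j$ of length $L$ [19], [20]. The matrices $K_j(d)$ are positive semidefinite and mutually orthogonal, and the mean square entry of $K_j(d)$ is $v_j=K_j(0)=\binom Lj(q-1)^j$. The smallest root $\xi_j$ of $K_j$ decreases with $j$. If $j/L\to\gamma(x)$ with $0<x<1-1/q$, then $\xi_j/L\to x$.

Take the least $s$ with $\xi:=\xi_{s+1}\le\Delta-1$, so that $s/L\to\gamma(2\delta)$. Put
$$
f(x)=\sum_{j\le s}K_j(\xi)K_j(x)/v_j,\qquad \kappa=f(d)^2/f(0)^2 .
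$$
The coefficients of $f$ are positive. By the Christoffel–Darboux formula, $(\xi-x)f(x)$ is a positive multiple of $K_{s+1}(x)$. The Schur product theorem then gives $\kappa\succeq0$ and $(\xi-d)\kappa\succeq0$, which imply the first relation in (6). Since $\kappa$ has constant row sums, $\kappa\succeq\mu\mathbf 1$, where $\mu$ is its mean entry. By Cauchy–Schwarz, $\mu\ge1/\sum_{j\le s}v_j$. This proves (6).

Now cut every codeword of a code $\mathcal C$ into $M=\lfloor n/L\rfloor$ pieces of length $L$ and a remainder. Apply Corollary 12 with the relation $d\le\Delta$. Fixing the label and the remainder leaves a subcode $\mathcal C'$ with $\log|\mathcal C'|\ge\log|\mathcal C|-o(n)$, whose codewords have $g$ groups each. Note that $\Delta M\le2t$. If $g=0$, this forces $|\mathcal C'|=1$.

Otherwise, put $r=gk\le M$, and list each group in all its orders, as in Theorem 13. Tuples from different codewords have total distance greater than $\Delta r$, because their residues can be paired at distance at most $\Delta$ per piece. We obtain a set $\mathcal O$ of $|\mathcal C'|(k!)^g$ distinct $r$-tuples. Define
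$$
\Psi(u,v)=\sum_{i=1}^r\bigl(\Delta-d(u_i,v_i)\bigr)\prod_{j=1}^r\kappa(u_j,v_j).
$$
By (6), $(\Delta-d)\kappa\succeq\kappa\succeq\mu\mathbf 1$. Taking tensor products, the sum of $\Psi$ over $\mathcal O\times\mathcal O$ is at least $r\mu^r|\mathcal O|^2$.

Pairs from different codewords contribute at most zero to this sum. Within a group, all distances exceed $\Delta$. Summing the first matrix in (6) over a group therefore shows that the row sums of $\kappa$, restricted to that group, have mean at most $\Delta$. Their product is then at most $\Delta^k$. So for a fixed $u$, the sum of $\prod_j\kappa(u_j,v_j)$ over the tuples $v$ from the same codeword is at most $\Delta^r$. We conclude that
$$
r\mu^r|\mathcal O|^2\le r\Delta^{r+1}|\mathcal O|.
$$
Hence $\log|\mathcal C'|\le r\,(LR_{\rm LP}(2\delta)-\log n)+o(n)$. As $0\le r\le n/L$, the upper bound follows. ∎

## VI. Conclusion

For synchronizable noise, formula (1) reduces the capacity of every adversarial tearing model to the zero-error capacity of the noise alone. Each fragment loses $\log n$ information symbols, or all that it carries if this is less. In particular, knowing the worst tearing pattern in advance does not improve the rate.

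Several questions remain open. For edit noise we verified synchronizability only when $e/W\le1/1000$, although Theorem 13 applies at every density. Our codes for general pattern families are not efficient. Finally, Theorem 18 leaves a gap for substitutions under a total budget. We do not know whether the capacity there equals $(R^*(2\delta)-1/a)^+$, where $R^*(2\delta)$ is the optimal rate of ordinary codes with relative distance $2\delta$.
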